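\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sharp stress concentration in Stokes flow]{Sharp Stress Concentration between Two Rigid Inclusions of Arbitrary Shape in Two-dimensional Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
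We study a planar Stokes flow containing two rigid particles at distance $\ve$. We prove the bounds $|\nabla\bu|\le C\ve^{-1/2}$ and $|p|\le C\ve^{-1}$ for arbitrary $C^{1,1}$ particles, with no convexity assumption and no restriction on the number or shape of the necks. For smoother particles we bound derivatives of all orders. At a nondegenerate contact we find the leading terms of $\nabla\bu$ and $p$, with explicit constants and without any symmetry. They are determined by three functionals of the boundary data, which we show to be linearly independent in every such geometry. Consequently the upper bounds of all orders are optimal, and the Cauchy stress generically blows up like $\ve^{-1}$, rather than at the rate $\ve^{-1/2}$ found in symmetric configurations. For $C^{3,\gamma}$ particles we determine the blow-up rate for every boundary datum.
\end{abstract}

\maketitle

\section{Introduction}

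\subsection{Background and Problem Formulation}
In two dimensions, the field between two strictly convex stiff inclusions at distance $\ve$ can be of size $\ve^{-1/2}$. This was shown in \cite{AKL,BLY} for perfect conductors and in \cite{BLL,KY} for the Lam\'e system; see the survey \cite{DY}. For the Stokes flow, Ammari, Kang, Kim and Yu \cite{AKKY} treated two equal disks in a linear background flow. They obtained an asymptotic formula for the stress, again with the rate $\ve^{-1/2}$. The extension to other shapes was posed as a problem in \cite{AKKY,K}.

Li and Xu \cite{LX} considered convex $C^3$ particles which near the contact are mirror images of each other and have positive curvature. Their main theorem states that, in the neck,
\begin{equation}\label{LXest}
|\nabla\bu|\le\frac{C}{(\ve+x_1^2)^{1/2}},\qquad |p|\le\frac C\ve,\qquad|\nabla^2\bu|+|\nabla p|\le\frac{C}{(\ve+x_1^2)^{3/2}}.
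\end{equation}
They proved a lower bound for $\nabla\bu$ for symmetric domains and odd data, assuming that a certain blow-up factor is nonzero. Lower bounds for $p$, $\nabla p$ and $\nabla^2\bu$ were left open.

Dong, Li, Teng and Zhang \cite{DLTZ} allowed two different boundaries, still with a gap comparable to $\ve+x_1^2$. They sharpened \eqref{LXest} pointwise and proved
\begin{equation}\label{DLTZest}
|\nabla^{m+1}\bu|+|\nabla^mp|\le C\sqrt\ve\,(\ve+x_1^2)^{-\frac{m+3}2}+C,\qquad m\ge1.
\end{equation}
Under symmetry assumptions they obtained optimal bounds that are smaller by half an order. They left the optimality of \eqref{DLTZest} open, conjectured that asymmetry could create additional singularities, and proposed to classify these. For necks bounded by two equal exact parabolas, Zhao \cite{Z} studied the convergence of the blow-up factors without global symmetry, with the rate $\ve^{1/24}$ in the plane, and gave asymptotics of the stress in which the pressure is the most singular part. For three dimensions and for the Navier--Stokes flow, see \cite{LX2,DLTZ3,LZ}.

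In this paper we first remove every hypothesis on the shape of the gap from the upper bounds. We then answer the questions of optimality and classification just described.

Let $D\subset\mathbb R^2$ be a bounded $C^{1,1}$ domain. Fix a smooth simply connected domain $D'\Subset D$ and numbers $r_0>0$, $0<\gamma<1$. The particles are Jordan domains $D_1,D_2\subset D'$ such that
\begin{equation}\label{H}
\begin{gathered}
D_i\text{ satisfies the interior and exterior ball conditions with radius }r_0,\\
\dist(D_i,\partial D')\ge r_0,\qquad i=1,2.
\end{gathered}
\end{equation}
The first line is the quantitative form of $C^{1,1}$ regularity. Put
\[
\ve:=\dist(D_1,D_2)>0,\qquad\Omega:=D\setminus\overline{D_1\cup D_2}.
\]
Write $e(\bu)=\frac12(\nabla\bu+\nabla\bu^{\mathrm T})$ and $\sigma[\bu,p]=2\mu e(\bu)-p\mathbb I$, where $\mu>0$. The rigid motions are spanned by $\bpsi_1=(1,0)$, $\bpsi_2=(0,1)$ and $\bpsi_3=(x_2,-x_1)$. We consider
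\begin{equation}\label{Stokes}
\begin{cases}
\nabla\cdot\sigma[\bu,p]=0,\quad\nabla\cdot\bu=0&\text{in }\Omega,\\
\bu\in H^1(D),\quad e(\bu)=0&\text{in }D_1\cup D_2,\\
\int_{\partial D_i}\bpsi_\alpha\cdot\sigma[\bu,p]\nu=0,&i=1,2,\ \alpha=1,2,3,\\
\bu=\bphi&\text{on }\partial D,
\end{cases}
\end{equation}
where $\nu$ is the outer normal of $D_i$, or of $D$. We call $\bphi$ \emph{admissible} if $\bphi\in C^{1,\gamma}(\partial D;\mathbb R^2)$ and $\int_{\partial D}\bphi\cdot\nu=0$. The pressure is normalized to vanish at a fixed point of $\partial D$, so that $\|p\|_{L^\infty(\Omega)}\le\osc_\Omega p\le 2\inf_{c}\|p+c\|_{L^\infty(\Omega)}$.

A constant is \emph{universal} if it depends only on $\mu,\gamma,r_0,D,D'$. We write $a\simeq b$ if $C^{-1}b\le a\le Cb$.

\subsection{Upper Bounds of $|\nabla\bu|$ and $|p|$}
The geometry enters the estimates through
\[
d(x):=\dist(x,D_1)+\dist(x,D_2)\ge\ve,\qquad\Theta:=\int_{\partial D_1}\frac{\mathrm ds}{d}.
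\]

\begin{theorem}[Upper Bounds]\label{thm1}
Assume \eqref{H}, and let $(\bu,p)$ solve \eqref{Stokes} with $\bphi$ admissible. Then $\Theta\ge C^{-1}\ve^{-1/2}$, and the following hold.

(i) If $\|\bphi\|_{C^{1,\gamma}(\partial D)}\le1$, then for all $x\in\Omega$,
\begin{align*}
|\nabla\bu(x)|&\le C\Big(1+\frac1{\Theta^{1/2}d(x)^{3/4}}\Big)\le\frac C{d(x)^{1/2}},\\
|p(x)|&\le C\Big(\frac1\Theta\int_{\partial D_1}\frac{\mathrm ds}{d^3}\Big)^{1/2}\le\frac C\ve,
\end{align*}
where $C$ is universal.

(ii) Let $m\ge1$. If $\partial D,\partial D_1,\partial D_2$ are $C^{m+1,\gamma}$ and $\|\bphi\|_{C^{m+1,\gamma}(\partial D)}\le1$, then for all $x\in\Omega$,
\[
|\nabla^{m+1}\bu(x)|+|\nabla^mp(x)|\le C\Big(1+\frac1{\Theta^{1/2}d(x)^{(2m+5)/4}}\Big)\le\frac C{d(x)^{1+m/2}},
\]
where $C$ depends also on $m$ and on the $C^{m+1,\gamma}$ norms of the boundaries.
\end{theorem}

\begin{remark}
In the neck considered in \cite{LX} one has $d\simeq\ve+x_1^2$, so Theorem \ref{thm1} contains \eqref{LXest}. The proof also gives \eqref{DLTZest}; see Remark \ref{rmkDLTZ}. But the particles may now approach each other at many points, to any order, or along whole arcs, and they may trap pockets of fluid. The rate $\ve^{-1/2}$ for $\nabla\bu$ can occur only if $\Theta\simeq\ve^{-1/2}$, so the nondegenerate contact is the worst case. We do not claim that the pointwise weights are optimal for each individual shape.
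\end{remark}

\subsection{Asymptotics and Lower Bounds}\label{subsec13}
Let $D_1^0,D_2^0$ be fixed $C^2$ Jordan domains which satisfy \eqref{H} and whose closures meet only at the origin. Near the origin let
\[
D_1^0=\{x_2>h_1(x_1)\},\qquad D_2^0=\{x_2<-h_2(x_1)\},\qquad h_i(0)=h_i'(0)=0.
\]
Put
\[
\kappa:=\tfrac12\big(h_1''(0)+h_2''(0)\big),\qquad\tilde\kappa:=\tfrac12\big(h_1''(0)-h_2''(0)\big),
\]
and assume only that $\kappa>0$. Neither particle has to be convex. For small $\ve$ let $D_1=D_1^0+(0,\frac\ve2)$ and $D_2=D_2^0-(0,\frac\ve2)$. Set
\begin{gather*}
g_1=\tfrac\ve2+h_1,\qquad g_2=-\tfrac\ve2-h_2,\qquad\Omega_r=\{|x_1|<r,\ g_2<x_2<g_1\},\\
\delta=g_1-g_2,\qquad k(x)=\frac{x_2-\frac12(g_1+g_2)}{\delta}\in\big[-\tfrac12,\tfrac12\big].
\end{gather*}
A superscript $0$ on a set refers to $\ve=0$.

Let $(\bu^*,p^*)$ be the Stokes flow in $\Omega^0$ with boundary value $\bphi$ in which $D_1^0\cup D_2^0$ moves as one rigid body, with zero total force and torque. Its weak formulation is given in Subsection \ref{subsec52}. As in \cite{LX}, the blow-up factors are
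\begin{equation}\label{factors}
b^\alpha=b^\alpha[\bphi]:=\int_{\partial D_1^0}\bpsi_\alpha\cdot\sigma[\bu^*,p^*]\nu,\qquad\alpha=1,2,3.
\end{equation}
They are the tangential force, the normal force and the torque about the contact point which this flow exerts on $D_1^0$.

\begin{theorem}[Asymptotics]\label{thm2}
In this setting let $\bphi$ be admissible with $\|\bphi\|_{C^{1,\gamma}(\partial D)}\le1$, and put $\mathcal B=|b^1|+|b^3|+\sqrt\ve\,|b^2|$. There are $R>0$ and $\rho=\rho(\ve)$, with $\rho\to0$ as $\ve\to0$, such that for small $\ve$, uniformly in $\Omega_R$,
\begin{align}
\partial_2\bu^{(1)}&=\frac{\sqrt{\kappa\ve}}{\pi\mu}\left(\frac{b^1-\tilde\kappa b^3}{\ve+\kappa x_1^2}+2\kappa b^3\frac{\ve-3\kappa x_1^2}{(\ve+\kappa x_1^2)^2}\,k(x)\right)+O\Big(1+\frac{\rho\mathcal B}{\sqrt\ve}\Big),\label{asyu}\\
p&=\frac{2\sqrt{\kappa\ve}}{\pi}\,\frac{\kappa b^3x_1-b^2\ve}{(\ve+\kappa x_1^2)^2}+O\Big(1+\frac{\rho\mathcal B}{\ve}\Big).\label{asyp}
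\end{align}
The other three entries of $\nabla\bu$ are $O(1)$ in $\Omega_R$, and $|\nabla\bu|+|p|=O(1)$ in $\Omega\setminus\Omega_R$. If $h_1,h_2\in C^{3,\gamma}$, one can take $\rho=\sqrt\ve$. The number $R$, the function $\rho$ and the implied constants depend only on $\mu$, $\gamma$ and the fixed domains.
\end{theorem}

\begin{theorem}[Lower Bounds and Classification]\label{thm3}
In the same setting:

(i) The linear map $\bphi\mapsto(b^1,b^2,b^3)$ is onto $\mathbb R^3$, even when restricted to admissible polynomial data.

\noindent For each fixed admissible $\bphi$ the following hold as $\ve\to0$, with constants that may depend on $\bphi$.

(ii) If $(b^1,b^3)\ne(0,0)$, then $\|\nabla\bu\|_{L^\infty(\Omega)}\simeq\ve^{-1/2}$. Otherwise $\nabla\bu$ stays bounded.

(iii) We have $\ve\|p\|_{L^\infty(\Omega)}\to\frac{3\sqrt3}{8\pi}\kappa|b^3|$. If $b^3\neq0$, then for every $m\ge1$,
\[
\|\nabla^{m+1}\bu\|_{L^\infty(\Omega_R)}\ge c_m\ve^{-1-m/2},\qquad\|\nabla^mp\|_{L^\infty(\Omega_R)}\ge c_m\ve^{-1-m/2},\qquad c_m>0.
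\]

(iv) If $h_1,h_2\in C^{3,\gamma}$, then
\[
\|\sigma[\bu,p]\|_{L^\infty(\Omega)}\ \begin{cases}
\simeq\ve^{-1}&\text{if }b^3\ne0,\\
\simeq\ve^{-1/2}&\text{if }b^3=0\text{ and }(b^1,b^2)\ne(0,0),\\
\le C&\text{if }b^1=b^2=b^3=0.
\end{cases}
\]
\end{theorem}

\begin{remark}
By (i), the data with $b^3=0$ form a hyperplane. For all other data the blow-up rates in \eqref{LXest}, \eqref{DLTZest} and Theorem \ref{thm1} are attained. So the additional singularity anticipated in \cite{DLTZ} exists. It is caused by the torque $b^3$, and it occurs also when $h_1=h_2$.

If $D=-D$, $D_2^0=-D_1^0$ and $\bphi$ is odd, the torques on the two particles are equal and add up to zero, so $b^3=0$. This explains the smaller rates found under symmetry in \cite{LX,DLTZ}. The configuration of \cite{AKKY} has the same symmetry.
\end{remark}

\subsection{Main Difficulties and Strategy of the Proof}
Without convexity there is no global formula for the gap, and the relative rigid motion alone does not show how much fluid passes through each neck. We therefore use the stream function. On each particle it is a polynomial from a four-dimensional space. The difference $P$ of these two polynomials records the relative motion together with the fluxes through all the necks. We show that $P$ controls the flow pointwise, and we estimate $P$ by one coercivity inequality. For the classification we need in addition that the blow-up factors converge at the rate $O(\ve)$. Their independence follows from a singular dual solution and unique continuation.

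Several ingredients are borrowed. The splitting into a regular part and finitely many singular modes, and the energy iteration, come from \cite{LLBY,BLL,LX}. The flux through a neck appears as an additional unknown in the work of Berlyand, Gorb and Novikov \cite{BGN}. Cubic stream functions and the variational computation of the drag are used in \cite{H,HLS,GVH}, and higher-order corrections in \cite{W,DLTZ}. Lemma \ref{lemcoer} is in the spirit of Starovoitov's bound on the approach velocity of a body \cite{S}. The profile $x_1/\delta^2$ is the classical lubrication pressure between two rollers, and it occurs in the auxiliary functions of \cite{LX}.

Section \ref{sec2} states the main estimates and deduces Theorem \ref{thm1}. Section \ref{sec3} collects preliminary results, and Section \ref{sec4} proves the main estimates. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec5}. By linearity we always assume that the relevant norm of $\bphi$ is at most one.

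\section{Main Ingredients of the Proof}\label{sec2}

\subsection{Decomposition of the Solution}
Let $\np=(\partial_2,-\partial_1)$ and
\[
\mathcal P=\operatorname{span}\{1,\pi_1,\pi_2,\pi_3\},\qquad\pi_1=x_2,\quad\pi_2=-x_1,\quad\pi_3=\tfrac12|x|^2,
\]
so that $\np\pi_\alpha=\bpsi_\alpha$. The space $\mathcal P$ is invariant under rigid changes of coordinates. We write $\|Q\|=\|Q\|_{C^2(D')}$ for $Q\in\mathcal P$. Put
\begin{gather*}
\mathcal V=\{\bv\in H^1(D;\mathbb R^2):\ \nabla\cdot\bv=0\text{ in }D,\ e(\bv)=0\text{ in }D_1\cup D_2\},\\
\mathcal V_0=\mathcal V\cap H^1_0(D),\qquad a(\bv,\bw)=2\mu\int_De(\bv):e(\bw).
\end{gather*}
On $\mathcal V_0$ we have $a(\bv,\bv)=\mu\|\nabla\bv\|_{L^2(D)}^2$. Since $D\setminus\overline{D'}$ is a connected Lipschitz domain, $\bphi$ has a divergence free extension $\bg$ which vanishes in $D'$ and satisfies $\|\bg\|_{H^1(D)}\le C$; see \cite[Chapter III]{G}. The weak form of \eqref{Stokes} is: $\bu\in\bg+\mathcal V_0$ and $a(\bu,\cdot)=0$ on $\mathcal V_0$.

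Each $\bv\in\mathcal V$ equals $\np f$ in $D'$ for some $f\in H^2(D')$, and $f=P_i\in\mathcal P$ in $D_i$. We call
\[
[\bv]:=P_1-P_2\qquad\text{and}\qquad F:=f-P_2
\]
the \emph{jump} and the \emph{reduced stream function} of $\bv$. Thus $F=[\bv]$ in $D_1$ and $F=0$ in $D_2$. Each $D_i$ contains a ball of radius $r_0$, so Poincar\'e's inequality gives
\begin{equation}\label{Fbound}
|\nabla^2P_2|+\|F\|_{H^2(D')}+\|[\bv]\|\le C\|\nabla\bv\|_{L^2(D)}.
\end{equation}
Every $Q\in\mathcal P$ is the jump of a field in $\mathcal V_0$, for instance of $\np(\chi Q)$ with $\chi$ as in \eqref{chi} below.

Let $\mathcal K=\{\bv\in\mathcal V_0:[\bv]=0\}$. By orthogonal projection there are unique fields
\[
\bu_b\in\bg+\mathcal K,\qquad\bw_Q\in\mathcal V_0\ \text{ with }[\bw_Q]=Q,
\]
which are $a$-orthogonal to $\mathcal K$. In the flow $\bu_b$ the particles move together and no fluid passes between them. Testing with $\bu-\bg$ and $\bu_b-\bg$ gives
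\begin{equation}\label{energy}
\|\bu\|_{H^1(D)}+\|\bu_b\|_{H^1(D)}\le C.
\end{equation}
Define
\[
A(Q,Q')=a(\bw_Q,\bw_{Q'}),\qquad b(Q)=-a(\bu_b,\bw_Q).
\]
In the definition of $b$ one may replace $\bw_Q$ by any field in $\mathcal V_0$ with jump $Q$. With $P:=[\bu]$ we have
\begin{equation}\label{system}
\bu=\bu_b+\bw_P,\qquad A(P,Q)=b(Q)\quad\text{for all }Q\in\mathcal P.
\end{equation}
The fields $\np\phi$ with $\phi\in C_c^\infty(\Omega\cap D')$ belong to $\mathcal K$. Hence the reduced stream functions of $\bu$ and $\bu_b$ are biharmonic in $\Omega\cap D'$.

\subsection{Auxiliary Functions and Main Estimates}
Given constants $c_0>0$ and $K\ge1$, a \emph{channel of scale $\lambda$} is a set which in some Cartesian coordinates has the form
\[
\mathcal C=\{|x_1|<c_0\lambda,\ g_2(x_1)<x_2<g_1(x_1)\},
\]
where $g_i\in C^{1,1}$ and
\begin{equation}\label{channel}
|g_i|\le K\lambda^2,\quad|g_i'|\le K\lambda,\quad|g_i''|\le K,\quad\delta:=g_1-g_2\ge\lambda^2/K.
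\end{equation}
Its \emph{middle section} is $\Sigma=\overline{\mathcal C}\cap\{x_1=0\}$. Let $k=(x_2-\frac12(g_1+g_2))/\delta$. For $Q\in\mathcal P$ put
\[
S_Q(x_1)=\partial_2Q(x_1,g_1(x_1)),\qquad J_Q(x_1)=Q(x_1,g_1(x_1))-\tfrac12\delta S_Q,
\]
and define the auxiliary function
\begin{equation}\label{HQ}
H_Q=\tfrac12\delta S_Q\big(k+\tfrac12\big)^2+J_Q\big(\tfrac12+\tfrac32k-2k^3\big).
\end{equation}
It is the cubic polynomial in $x_2$ such that $H_Q-Q$ has a double zero on the upper wall and $H_Q$ has a double zero on the lower wall. We have
\begin{equation}\label{H22}
\partial_2^2H_Q=\frac{S_Q}\delta-\frac{12J_Q}{\delta^2}k,\qquad
\int_{g_2}^{g_1}\partial_2^2H_Q\,\partial_2^2H_{Q'}\dd x_2=\frac{S_QS_{Q'}}\delta+\frac{12J_QJ_{Q'}}{\delta^3}.
\end{equation}
Two integrations by parts give
\begin{equation}\label{orth}
\int_{g_2}^{g_1}\partial_2^2H_Q\,\phi''\dd x_2=0\qquad\text{for all }\phi\in H_0^2(g_2,g_1).
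\end{equation}

\begin{prop}\label{propchannel}
Let $\mathcal C$ be a channel of scale $\lambda\le\lambda_0$ and let $Q\in\mathcal P$. Let $F\in H^2(\mathcal C)$ be biharmonic, with $(F,\nabla F)=(Q,\nabla Q)$ on the upper wall and $(F,\nabla F)=0$ on the lower wall. Let $\nabla p=\mu\Delta\np F$ in $\mathcal C$, and put
\[
M=\frac{|Q(0)|}{\lambda^4}+\frac{|\partial_1Q(0)|}{\lambda^3}+\frac{|\nabla Q(0)|+|\nabla^2Q|}{\lambda^2},\qquad E=\|\nabla^2F\|_{L^2(\mathcal C)}.
\]
Then
\begin{align}
\sup_\Sigma|\nabla^2F|+\osc_{\mathcal C\cap\{|x_1|\le\lambda^2\}}p&\le C\big(M+Ee^{-c/\lambda}\big),\label{ch1}\\
\sup_\Sigma\big(|\partial_2^2(F-H_Q)|+|\nabla\partial_1F|\big)+\osc_\Sigma p&\le C\big(\lambda M+Ee^{-c/\lambda}\big).\label{ch2}
\end{align}
If moreover $\|g_i\|_{C^{m+1,\gamma}}\le K$ for some $m\ge1$, then
\begin{equation}\label{ch3}
\sup_\Sigma|\nabla^{m+2}F|\le C\big(\lambda^{-m-1}M+Ee^{-c/\lambda}\big).
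\end{equation}
The positive constants $\lambda_0,c,C$ depend only on $c_0,K,\mu,m,\gamma$.
\end{prop}

The ball conditions alone force the narrow part of $\Omega$ to consist of channels.

\begin{lemma}\label{lemgeo}
There are universal $d_0,c_0,K$ with the following property. Let $z\in\partial D_1$ and $d(z)\le d_0$. Use positively oriented coordinates centered at $z$, with the $x_2$-axis along the inner normal of $D_1$. In these coordinates there is a channel $\mathcal C(z)\subset\Omega$ of scale $\sqrt{d(z)}$, whose upper wall lies on $\partial D_1$ and passes through $z$, and whose lower wall lies on $\partial D_2$. In $\mathcal C(z)$ we have $d\simeq d(z)$. Every $x\in\overline\Omega$ with $d(x)\le d_0$ lies on the middle section of some $\mathcal C(z)$ with $d(z)\le d(x)$.
\end{lemma}

We may decrease $d_0$, and we take $d_0\le\lambda_0^2$. For $z\in\partial D_1$, with $\partial_\tau$ the tangential derivative, set
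\[
M_Q(z)=\frac{|Q(z)|}{d(z)^2}+\frac{|\partial_\tau Q(z)|}{d(z)^{3/2}}+\frac{|\nabla Q(z)|+|\nabla^2Q|}{d(z)}.
\]
For the channel $\mathcal C(z)$ this is the number $M$ of Proposition \ref{propchannel}.

\begin{prop}\label{propP}
The jump $P=[\bu]$ satisfies
\[
\sup_{\partial D_1}M_P^2\,d^{3/2}+\int_{\partial D_1}M_P^2\,d\dd s\le\frac C\Theta.
\]
\end{prop}

\subsection{The Completion of the Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of Theorem \ref{thm1}]
If $\ve\le d_0$, apply Lemma \ref{lemgeo} at a point with $d(z)=\ve$. It gives an arc of length $\simeq\sqrt\ve$ on which $d\simeq\ve$, so $\Theta\ge C^{-1}\ve^{-1/2}$. For $\ve>d_0$ this bound is trivial. Together with $d\ge\ve$, it gives the second inequality in each line of the theorem. Since $\nabla p=\mu\Delta\bu$, it remains to estimate $\nabla^{m+1}\bu$ for $m\ge0$, and $\osc p$.

Let $x\in\overline\Omega$ with $d(x)\ge d_0$. A ball of small fixed radius about $x$ meets at most one of $\partial D,\partial D_1,\partial D_2$. By \eqref{energy} the rigid motions of the particles are bounded. Lemma \ref{lemSch} below therefore gives
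\begin{equation}\label{outer}
|\nabla^{m+1}\bu(x)|+\osc_{\Omega\cap B_c(x)}p\le C.
\end{equation}
If $d(x)\le d_0$, apply Proposition \ref{propchannel} to the reduced stream function of $\bu$, in a channel $\mathcal C(z)$ whose middle section contains $x$. By \eqref{Fbound} and \eqref{energy} we have $E\le C$. Hence
\begin{equation}\label{pointwise}
|\nabla\bu(x)|\le C(1+M_P(z)),\qquad|\nabla^{m+1}\bu(x)|\le C\big(1+M_P(z)d(z)^{-\frac{m+1}2}\big)\quad(m\ge1).
\end{equation}
Proposition \ref{propP} gives $M_P\le C\Theta^{-1/2}d^{-3/4}$, and the estimates of $\bu$ follow.

For the pressure, divide $\partial D_1$ into arcs whose lengths are comparable to a small multiple of $d$. On each arc $d$ varies by a bounded factor, and by Taylor's formula so does $M_P$. By \eqref{ch1} or \eqref{outer}, the oscillation of $p$ on the arc is at most $C(M_P+d)$. We sum over the arcs and use the Cauchy--Schwarz inequality and Proposition \ref{propP}:
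\[
\osc_{\partial D_1}p\le C\int_{\partial D_1}\Big(\frac{M_P}d+1\Big)\dd s\le C\Big(\frac1\Theta\int_{\partial D_1}\frac{\mathrm ds}{d^3}\Big)^{1/2}=:CL.
\]
Here we also used that $L\ge1/\max_{\partial D_1} d\ge c$.

Since $\sqrt d\,M_P\le C$, \eqref{ch2} shows that $p$ has bounded oscillation on every middle section. So its oscillation on $\overline\Omega\cap\{d\le d_0\}$ is at most $CL$. The rest of $\overline\Omega$ is covered by a bounded number of balls as in \eqref{outer}. As $\Omega$ is connected, $p(\Omega)$ is an interval. We have covered it by a bounded number of sets of diameter at most $CL$. Thus $\osc_\Omega p\le CL$.
\end{proof}

\begin{remark}\label{rmkDLTZ}
At a point where $d=\ve$ we have $M_P\le C\ve^{-1/2}$. That is, $|P|\le C\ve^{3/2}$ and $|\partial_\tau P|\le C\ve$ there, and $\|P\|\le C\sqrt\ve$. If $d\simeq\ve+x_1^2$ near that point, Taylor's formula gives $M_P\le C\sqrt\ve/(\ve+x_1^2)$. Then \eqref{pointwise} is the estimate \eqref{DLTZest} of \cite{DLTZ}.
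\end{remark}

\section{Preliminaries}\label{sec3}

\subsection{Some Basic Results}
We use the local Schauder estimates for the Stokes system. See \cite{GM} for $m=0$, and \cite{ADN} and \cite[Chapter IV]{G} for $m\ge1$.

\begin{lemma}\label{lemSch}
Let $m\ge0$. Let $U$ be the whole plane or the region above a $C^{m+1,\gamma}$ graph, with $0\in\overline U$. Let $r>0$ be small in terms of the graph, and put $U_r=U\cap B_r$. If $\bw\in H^1(U_{2r})$ satisfies $-\Delta\bw+\nabla q={\bf f}$ and $\nabla\cdot\bw=0$ in $U_{2r}$, then
\begin{multline*}
\|\bw\|_{C^{m+1,\gamma}(U_r)}+\inf_{c\in\mathbb R}\|q-c\|_{C^{m,\gamma}(U_r)}\\
\le C\big(\|\bw\|_{H^1(U_{2r})}+\|{\bf f}\|_{C^m(U_{2r})}+\|\bw\|_{C^{m+1,\gamma}(\partial U\cap B_{2r})}\big),
\end{multline*}
where $C$ depends only on $m,\gamma,r$ and the norm of the graph.
\end{lemma}

We also need a cut-off function which separates the particles. Let $\tilde d_i$ be the regularized distance to $\overline{D_i}$ \cite[Chapter VI, Theorem 2]{St}. It is smooth outside $\overline{D_i}$, comparable to $\dist(\cdot,D_i)$, and $|\nabla^j\tilde d_i|\le C_j\tilde d_i^{\,1-j}$. Let $\vartheta$ be smooth, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Let $\eta\in C_c^\infty(D')$ equal $1$ at distance at least $r_0/2$ from $\partial D'$. Then $\chi:=\eta\,\vartheta\big(\tilde d_2/(\tilde d_1+\tilde d_2)\big)$ satisfies
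\begin{equation}\label{chi}
\chi=1\text{ in }D_1,\qquad\chi=0\text{ in }D_2,\qquad|\nabla^j\chi|\le Cd^{-j}\quad(j\le2),
\end{equation}
because $\tilde d_1\simeq\tilde d_2\simeq d$ wherever $\vartheta$ is differentiated. For the touching particles of Subsection \ref{subsec13} we have $d\ge c|x|^2$. The same formula then gives a function $\chi^0$ on $D'\setminus\{0\}$ with $|\nabla^j\chi^0|\le C|x|^{-2j}$.

\subsection{Geometry of the Narrow Region}
\begin{proof}[Proof of Lemma \ref{lemgeo}]
Let $\lambda^2=d(z)$, and let $z'\in\partial D_2$ satisfy $|z-z'|=\lambda^2$. Let $n,n'$ be the inner normals at $z,z'$. The interior balls at these points are disjoint, so $2r_0\le\lambda^2+r_0|n-n'|$. Therefore
\[
|n+n'|^2=4-|n-n'|^2\le4\lambda^2/r_0.
\]
For small $d_0$ it follows from \eqref{H} that, in a square of universal size about $z$, we have $D_1=\{x_2>g_1\}$ and $D_2=\{x_2<g_2\}$, where
\[
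|g_i''|\le C,\qquad g_1(0)=g_1'(0)=0,\qquad|g_2'(0)|\le C\lambda,\qquad\lambda^2\le-g_2(0)\le C\lambda^2.
\]
Taylor's formula gives \eqref{channel} for $|x_1|<c_0\lambda$ if $c_0$ is small. Since the graphs are uniformly Lipschitz, $d\simeq g_1-g_2\simeq\lambda^2$ in the channel.

Finally let $d(x)\le d_0$, and let $z$ be the point of $\partial D_1$ nearest to $x$. Then $d(z)\le|z-x|+\dist(x,D_2)=d(x)$. The point $x$ lies on the normal line through $z$, inside the square and between the graphs.
\end{proof}

\subsection{A Caccioppoli-type Inequality and Its Iteration}
The next lemma is a fourth-order version of the iteration in \cite{LLBY,BLL}.

\begin{lemma}\label{lemiter}
Let $N\ge3$ be an integer and $\mathcal S_n=\{|y_1|<n,\ \Gamma_2(y_1)<y_2<\Gamma_1(y_1)\}$ for $n\le N$, where the $\Gamma_i$ are Lipschitz and $0<\Gamma_1-\Gamma_2\le2K$. Let $W\in H^2(\mathcal S_N)$ satisfy $(W,\nabla W)=0$ on both walls and
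\[
\Delta^2W=f_0+\sum_{i,j}\partial_i\partial_jf_{ij},\qquad|f_0|+\sum_{i,j}|f_{ij}|\le B(1+|y_1|)^l.
\]
Then $\|W\|_{H^2(\mathcal S_2)}\le C\big(B+e^{-cN}\|\nabla^2W\|_{L^2(\mathcal S_N)}\big)$, where $c,C$ depend only on $K$ and $l$.
\end{lemma}

\begin{proof}
On almost every vertical segment, Poincar\'e's inequality gives
\[
\int(W^2+|\nabla W|^2)\dd y_2\le C\int|\nabla^2W|^2\dd y_2.
\]
Put $I(n)=\int_{\mathcal S_n}|\nabla^2W|^2$. Test the equation with $\zeta(y_1)W$, where $0\le\zeta\le1$, $\zeta=1$ for $|y_1|\le n$, $\zeta=0$ for $|y_1|\ge n+1$, and $\|\zeta\|_{C^2}\le C$. This gives
\begin{align*}
I(n)&\le C_1\big(I(n+1)-I(n)\big)+CBn^{l+\frac12}I(n+1)^{1/2}\\
&\le C_1\big(I(n+1)-I(n)\big)+\tfrac12I(n+1)+CB^2n^{2l+1}.
\end{align*}
Hence $I(n)\le\frac{C_1+1/2}{C_1+1}I(n+1)+CB^2n^{2l+1}$. Iterating from $n=2$ to $n=N-1$ proves the lemma.
\end{proof}

\section{Proofs of the Main Estimates}\label{sec4}

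\subsection{Estimates in a Channel}
\begin{proof}[Proof of Proposition \ref{propchannel}]
We treat all $m\ge0$ together. For $m=0$ only \eqref{channel} is assumed.

\emph{Step 1. Rescaling.} Put $y=x/\lambda^2$, $U(y)=\lambda^{-4}F(\lambda^2y)$ and $(t,s)=(\lambda y_1,y_2)$. Functions of $(t,s)$ will also be regarded as functions of $y$, and in Steps 1--4 the operators $\nabla,\Delta$ act in $y$. The walls become $s=G_i(t):=\lambda^{-2}g_i(\lambda t)$, $|t|<c_0$. The $G_i$ are bounded in $C^{1,1}$, and in $C^{m+1,\gamma}$ if $m\ge1$, and $G_1-G_2\ge1/K$. The datum on the upper wall becomes $\Pi(t,s)=\lambda^{-4}Q(\lambda t,\lambda^2s)$, a quadratic polynomial with coefficients bounded by $CM$.

\emph{Step 2. An approximate solution.} Let $T_i$ be the Taylor polynomial of $G_i$ at $0$ of degree $m$. Fix $c_1\le c_0$ such that $T_1-T_2\ge1/(2K)$ for $|t|\le c_1$. Let $V_0(t,s)$ be the cubic in $s$ such that $V_0-\Pi$ has a double zero at $s=T_1(t)$ and $V_0$ has a double zero at $s=T_2(t)$. Put $V_{-1}=0$. For $1\le j\le m$, let $V_j$ be the solution of
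\[
\partial_s^4V_j=-2\partial_t^2\partial_s^2V_{j-1}-\partial_t^4V_{j-2}
\]
with double zeros at $s=T_1$ and $s=T_2$. By induction, $V_j$ is a polynomial in $s$ of degree at most $2j+3$. Its coefficients are linear in $\Pi$ and rational in $t$, with powers of $T_1-T_2$ as denominators. So each derivative of $V_j$ in $(t,s)$ is $O(M)$ on $\{|t|\le c_1,\ |s|\le K\}$.

Let $V=\sum_{j=0}^m\lambda^{2j}V_j$. Since $\Delta^2=\partial_s^4+2\lambda^2\partial_t^2\partial_s^2+\lambda^4\partial_t^4$,
\begin{equation}\label{resid}
|\nabla^l\Delta^2V|\le C_lM\lambda^{2m+2},\qquad l\ge0.
\end{equation}
The derivative $\partial_{y_1}^{l_1}\partial_{y_2}^{l_2}(\lambda^{2j}V_j)$ is $O(M\lambda^{l_1+2j})$, and it vanishes unless $2j\ge l_2-3$. Hence
\begin{equation}\label{Vder}
|\nabla^{m+2}V|\le CM\lambda^{m-1}\qquad\text{if }m\ge1.
\end{equation}

\emph{Step 3. Energy estimate.} Write $V-\Pi=(s-T_1)^2Y_1$ and $V=(s-T_2)^2Y_2$. The functions $Y_i$ and all their derivatives are $O(M)$. By Taylor's formula, $\ell_i(y_1):=(G_i-T_i)(\lambda y_1)$ satisfies
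\begin{equation}\label{ell}
|\ell_i|+|\ell_i'|+|\ell_i''|\le C\lambda^{m+1}(1+|y_1|)^{m+1},\qquad\|\ell_i\|_{C^{m+1,\gamma}(-2,2)}\le C\lambda^{m+1}.
\end{equation}
Let $\zeta_0\in C_c^\infty(-1/K,1/K)$ equal $1$ near $0$, and define
\[
Z=\sum_{i=1}^2\zeta_0(s-G_i)\big[(s-G_i)^2-(s-T_i)^2\big]Y_i.
\]
The bracket equals $-\ell_i(2s-G_i-T_i)$, so $\sum_{j\le2}|\nabla^jZ|\le CM\lambda^{m+1}(1+|y_1|)^{m+1}$.

Near the upper wall $V+Z=\Pi+(s-G_1)^2Y_1$, and near the lower wall $V+Z=(s-G_2)^2Y_2$. Thus $W=U-V-Z$ vanishes with its gradient on both walls, and $\Delta^2W=-\Delta^2V-\sum_{i,j}\partial_i\partial_j(\partial_i\partial_jZ)$. Let $N=\lfloor c_1/\lambda\rfloor$, which is at least $3$ if $\lambda_0$ is small. We have $\|\nabla^2W\|_{L^2(\mathcal S_N)}\le\lambda^{-2}E+CM\lambda^{-1/2}$. Lemma \ref{lemiter} now gives
\begin{equation}\label{H2}
\|U-V\|_{H^2(\mathcal S_2)}\le C\Lambda,\qquad\Lambda:=M\lambda^{m+1}+Ee^{-c/\lambda}.
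\end{equation}

\emph{Step 4. Schauder estimate.} Put ${\bf f}=\big(\int_0^{y_2}\Delta^2V\dd y_2,\ 0\big)$. The field $\Delta\np V-{\bf f}$ is curl free, so it equals $\nabla q_V$ for some $q_V$. Then $\bw=\np(U-V)$ and $q=\mu^{-1}p(\lambda^2y)-q_V$ satisfy $-\Delta\bw+\nabla q={\bf f}$ and $\nabla\cdot\bw=0$. On the $i$-th wall,
\[
\bw=-\np\big[(s-T_i)^2Y_i\big]=-\ell_i\big[2Y_i\np(s-T_i)+\ell_i\np Y_i\big].
\]
By \eqref{resid}, \eqref{ell}, \eqref{H2} and Lemma \ref{lemSch},
\begin{equation}\label{final}
\|\bw\|_{C^{m+1}(\mathcal S_1)}+\osc_{\mathcal S_1}q\le C\Lambda.
\end{equation}

\emph{Step 5. Conclusion.} We have $\nabla_x^{m+2}F=\lambda^{-2m}\nabla_y^{m+2}U$. For $m\ge1$, \eqref{ch3} follows from \eqref{Vder} and \eqref{final}, with a smaller $c$. For $m=0$ we have $\partial_{y_2}^2V=\partial_2^2H_Q$ on the middle section, and
\[
|\nabla_y^2V|+|\nabla_yq_V|\le CM,\qquad|\nabla_y\partial_{y_1}V|+|\partial_{y_2}q_V|\le C\lambda M,
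\]
because $\partial_{y_2}q_V=-\Delta_y\partial_{y_1}V$. With \eqref{final}, this gives \eqref{ch1} and \eqref{ch2}.
\end{proof}

\subsection{Estimates of the Jump $P$}
\begin{lemma}\label{lemcoer}
If $\bv\in\mathcal V$ and $Q=[\bv]$, then
\[
\Theta\|Q\|^2+\sup_{\partial D_1}M_Q^2\,d^{3/2}+\int_{\partial D_1}M_Q^2\,d\dd s\le C\int_D|\nabla\bv|^2.
\]
\end{lemma}

\begin{proof}
Since $M_Q\ge c\|Q\|/d$, the first term is bounded by a multiple of the third. Where $d>d_0$ we have $M_Q\le C\|Q\|$, and \eqref{Fbound} suffices.

Let $\lambda^2=d(z)\le d_0$, and let $F$ be the reduced stream function of $\bv$. In the coordinates of $\mathcal C(z)$ write $Q=q_0+q_1x_1+q_2x_2+q_3|x|^2$. Then
\[
\lambda^4M_Q(z)\simeq|q_0|+\lambda|q_1|+\lambda^2(|q_2|+|q_3|).
\]
Integrating upwards from the lower wall, we get for almost every $x_1$
\begin{equation}\label{1d}
\big(|Q|^2+\lambda^4|\partial_2Q|^2\big)(x_1,g_1)\le C\lambda^6\int_{g_2}^{g_1}|\partial_2^2F|^2\dd x_2.
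\end{equation}
Let $\mathcal N^2$ be the mean of the left side over $|x_1|<c_0\lambda$. On the upper wall,
\[
Q-g_1\partial_2Q=q_0+q_1x_1+q_3x_1^2-q_3g_1^2,\qquad\partial_2Q=q_2+2q_3g_1.
\]
The first identity and the equivalence of norms on quadratic polynomials give $|q_0|+\lambda|q_1|+\lambda^2|q_3|\le C\mathcal N+C\lambda^4|q_3|$. The last term is absorbed if $d_0$ is small. The second identity then gives $\lambda^2|q_2|\le C\mathcal N$. So $\lambda^4M_Q(z)\le C\mathcal N$, and \eqref{1d} yields
\begin{equation}\label{cell}
M_Q(z)^2d(z)^{3/2}\le C\int_{\mathcal C(z)}|\nabla^2F|^2.
\end{equation}
By \eqref{Fbound}, this bounds the supremum.

Now divide \eqref{cell} by $\sqrt{d(z)}$ and integrate in $z$. For fixed $x$, the points $z$ with $x\in\mathcal C(z)$ satisfy $d(z)\simeq d(x)$ and $|z-x|\le C\sqrt{d(x)}$. They form a set of length at most $C\sqrt{d(x)}$. Fubini's theorem and \eqref{Fbound} complete the proof.
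\end{proof}

\begin{proof}[Proof of Proposition \ref{propP}]
Apply \eqref{ch1} with $Q=0$ to the reduced stream function of $\bu_b$. By Lemma \ref{lemgeo} and \eqref{energy}, $|e(\bu_b)|\le Ce^{-c/\sqrt d}$ where $d\le d_0$. Using \eqref{chi}, and \eqref{energy} where $d>d_0$, we obtain
\[
|b(Q)|=\big|a\big(\bu_b,\np(\chi Q)\big)\big|\le C\|Q\|\int_\Omega|e(\bu_b)|\,d^{-2}\le C\|Q\|.
\]
By \eqref{system} and Lemma \ref{lemcoer} with $\bv=\bw_P$,
\[
A(P,P)=b(P)\le C\|P\|\le C\Theta^{-1/2}A(P,P)^{1/2}.
\]
So $\mu\|\nabla\bw_P\|_{L^2(D)}^2=A(P,P)\le C/\Theta$. A second application of Lemma \ref{lemcoer} proves the proposition.
\end{proof}

\section{The Proofs of Theorems \ref{thm2} and \ref{thm3}: Asymptotics and Lower Bounds}\label{sec5}

We work in the setting of Subsection \ref{subsec13}, and constants may depend on $D_1^0,D_2^0$. Let $\delta_0=\ve+\kappa x_1^2$. Fix $R$ small. For small $\ve\ge0$ and $|x_1|\le3R$,
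\[
\delta\simeq\delta_0,\qquad|g_i|\le C\delta,\qquad|g_i'|\le C\sqrt\delta,\qquad|g_i''|\le C.
\]
Hence each nonempty vertical section of $\Omega_{2R}$ is, after a horizontal translation, the middle section of a channel of scale $\sqrt{\delta}\le\lambda_0$.

The set $\Omega\setminus\Omega_R$ is connected, and $d\ge c$ there. So \eqref{outer}, with $c$ in place of $d_0$, and the covering argument in the proof of Theorem \ref{thm1} give
\begin{equation}\label{outside}
|\nabla\bu|+|p|\le C\quad\text{in }\Omega\setminus\Omega_R.
\end{equation}

Fix $\zeta_1\in C_c^\infty(-2R,2R)$ equal to $1$ on $[-R,R]$. For $Q\in\mathcal P$ let
\[
f_Q=\begin{cases}\chi Q+\zeta_1(x_1)(H_Q-\chi Q)&\text{in }\Omega_{2R},\\ \chi Q&\text{elsewhere},\end{cases}\qquad\bv_Q=\np f_Q.
\]
For $\ve>0$ we have $f_Q\in C^{1,1}$, $\bv_Q\in\mathcal V_0$ and $[\bv_Q]=Q$. For $\ve=0$ we write $f_Q^0$ and $\bv_Q^0$. These may be singular at the origin, with
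\begin{equation}\label{f0}
|\nabla^jf_Q^0|\le C\|Q\|\,|x|^{-2j},\qquad j\le2.
\end{equation}

\subsection{Asymptotics of the Form $A$}
We use the basis
\[
Q_0=\ve,\qquad Q_1=\pi_1-\tilde\kappa\pi_3,\qquad Q_2=\sqrt\ve\,\pi_2,\qquad Q_3=\pi_3-\frac\ve{6\kappa}
\]
of $\mathcal P$. The functions $S_\alpha=S_{Q_\alpha}$, $J_\alpha=J_{Q_\alpha}$ and their leading parts $\hat S_\alpha$, $\hat J_\alpha$ are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
\alpha&S_\alpha&J_\alpha&\hat S_\alpha&\hat J_\alpha\\ \hline
0&0&\ve&0&\ve\\
1&1-\tilde\kappa g_1&\frac12(h_1-h_2-\tilde\kappa x_1^2-\tilde\kappa g_1g_2)&1&0\\
2&0&-\sqrt\ve\,x_1&0&-\sqrt\ve\,x_1\\
3&g_1&\frac12x_1^2-\frac\ve{6\kappa}+\frac12g_1g_2&0&\frac12x_1^2-\frac\ve{6\kappa}
\end{array}
\]
Put $\omega(x_1)=\sqrt\delta+x_1^{-2}\sum_i|h_i(x_1)-\frac12h_i''(0)x_1^2|$. Then
\begin{equation}\label{approx}
|S_\alpha|+\frac{|J_\alpha|}{\delta}\le C,\qquad|S_\alpha-\hat S_\alpha|+\frac{|J_\alpha-\hat J_\alpha|+|\delta-\delta_0|}\delta\le C\omega.
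\end{equation}

Below, $\rho$ denotes a function of $\ve$ as in Theorem \ref{thm2}; in the $C^2$ case we enlarge it finitely many times. The function $\omega$ is bounded, and it tends to $0$ as $(\ve,x_1)\to0$. If $h_i\in C^3$, then $\omega\le C\sqrt\delta$. The substitution $x_1=\sqrt\ve\,t$ therefore gives
\begin{equation}\label{omega}
\sup_{|x_1|\le R}\frac\omega\delta\le\frac{C\rho}\ve,\qquad\int_{-R}^R\frac\omega{\delta^2}\le\frac{C\rho}{\ve^{3/2}},\qquad\int_{-R}^R\frac\omega\delta=o(\ve^{-1/2}).
\end{equation}

\begin{lemma}\label{lemA}
We have $\|\bw_{Q_\alpha}-\bv_{Q_\alpha}\|_{H^1(D)}\le C$ for $0\le\alpha\le3$, and
\begin{equation}\label{Amatrix}
\big(A(Q_\alpha,Q_\beta)\big)_{\alpha,\beta=0}^3=\frac{\pi\mu}{\sqrt{\kappa\ve}}\Big(\operatorname{diag}\Big(\frac92,\ 1,\ \frac3{2\kappa},\ \frac1{\kappa^2}\Big)+O(\rho)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\sum X_\alpha Q_\alpha$ with $|X|=1$. For $j+l\le2$ we have
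\[
|\partial_1^j(\delta S_Q)|+|\partial_1^jJ_Q|\le C\delta^{1-j/2},\qquad|\partial_1^j\partial_2^lk|\le C\delta^{-j/2-l}.
\]
By \eqref{HQ},
\begin{equation}\label{Hder}
|\partial_1^j\partial_2^lH_Q|\le C\delta^{1-j/2-l}\quad\text{in }\Omega_{2R}.
\end{equation}
Since $\int_{\Omega_R}\delta^{-1}=2R$ and $|\nabla^2f_Q|\le C$ outside $\Omega_R$,
\[
A(Q,Q)\le a(\bv_Q,\bv_Q)\le\mu\int_{\Omega_R}|\partial_2^2H_Q|^2+C.
\]
For the reverse inequality, let $F=f-P_2$ be the reduced stream function of $\bw_Q$, and write $\nabla^2P_2=\varpi\mathbb I$. By \eqref{orth}, $\int_{\Omega_R}|\partial_2^2F|^2\ge\int_{\Omega_R}|\partial_2^2H_Q|^2$. Also $\int_{g_2}^{g_1}\partial_2^2F\dd x_2=S_Q=O(1)$. Hence
\begin{align*}
\mu^{-1}A(Q,Q)&\ge\int_{\Omega_R}(\partial_2^2F+\varpi)^2+2|D_2|\varpi^2\\
&\ge\int_{\Omega_R}|\partial_2^2H_Q|^2-C|\varpi|+2|D_2|\varpi^2\ge\int_{\Omega_R}|\partial_2^2H_Q|^2-C.
\end{align*}
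As $\bv_Q-\bw_Q\in\mathcal K$, we get $\mu\|\nabla(\bv_Q-\bw_Q)\|_{L^2}^2=a(\bv_Q,\bv_Q)-A(Q,Q)\le C$. This is the first assertion. By polarization and \eqref{H22},
\[
A(Q_\alpha,Q_\beta)=\mu\int_{-R}^RI_{\alpha\beta}\dd x_1+O(1),\qquad I_{\alpha\beta}=\frac{S_\alpha S_\beta}\delta+\frac{12J_\alpha J_\beta}{\delta^3}.
\]

Define $\hat I_{\alpha\beta}$ in the same way from $\hat S,\hat J,\delta_0$. Its integral over $|x_1|>R$ is $O(1)$. The integrals $\int_{\mathbb R}t^j(1+t^2)^{-3}\dd t$ equal $\frac{3\pi}8,\frac\pi8,\frac{3\pi}8$ for $j=0,2,4$. In particular,
\[
\int_{\mathbb R}\frac{t^2-\frac13}{(1+t^2)^3}\dd t=0,\qquad\int_{\mathbb R}\frac{(t^2-\frac13)^2}{(1+t^2)^3}\dd t=\frac\pi3.
\]
Substituting $x_1=\sqrt{\ve/\kappa}\,t$, we find that $\mu\int_{\mathbb R}\hat I_{\alpha\beta}$ is exactly the leading term in \eqref{Amatrix}. By \eqref{approx}, $|I_{\alpha\beta}-\hat I_{\alpha\beta}|\le C\omega/\delta$. With \eqref{omega}, this proves \eqref{Amatrix} in the $C^2$ case.

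Now let $h_i\in C^{3,\gamma}$. There are constants $\tau,\tau_\alpha$, with $\tau_\alpha=0$ for $\alpha\ne1$, such that
\[
\delta=\delta_0+\tau x_1^3+O(\delta^{\frac{3+\gamma}2}),\qquad J_\alpha=\hat J_\alpha+\tau_\alpha x_1^3+O(\delta^{\frac{3+\gamma}2}),\qquad S_\alpha=\hat S_\alpha+O(\delta).
\]
Therefore
\[
I_{\alpha\beta}-\hat I_{\alpha\beta}=x_1^3\Big(\frac{12(\tau_\alpha\hat J_\beta+\tau_\beta\hat J_\alpha)}{\delta_0^3}-\frac{\tau\hat S_\alpha\hat S_\beta}{\delta_0^2}-\frac{36\tau\hat J_\alpha\hat J_\beta}{\delta_0^4}\Big)+O(|x_1|^{\gamma-1}).
\]
If neither index is $2$, the first term on the right is odd in $x_1$. Otherwise each of its nonzero summands contains the factor $\hat J_2$, and it is $O(\sqrt\ve/\delta)$. In both cases $\int_{-R}^R(I_{\alpha\beta}-\hat I_{\alpha\beta})=O(1)$. So \eqref{Amatrix} holds with $\rho=\sqrt\ve$.
\end{proof}

\subsection{Convergence of the Blow-up Factors}\label{subsec52}
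Let $\mathcal K^0$ be the space of divergence free fields in $H_0^1(D)$ which equal one rigid motion on $D_1^0\cup D_2^0$. The limit flow is defined by
\[
\bu^*\in\bg+\mathcal K^0,\qquad a(\bu^*,\cdot)=0\text{ on }\mathcal K^0.
\]
It satisfies $\|\bu^*\|_{H^1(D)}\le C$ and solves the Stokes system in $\Omega^0$ with a pressure $p^*$. Its stream function in $D'$ is continuous at the origin, so it equals the same polynomial $P^*$ on both particles. Write it as $P^*+F^*$. We apply \eqref{ch1} with $Q=0$, integrate in $x_2$, and sum the oscillations of $p^*$ along each cusp. This gives
\begin{equation}\label{decay}
|F^*|+|\nabla F^*|+|\nabla^2F^*|\le Ce^{-c/|x|}\quad\text{in }\Omega_R^0,\qquad p^*\in L^\infty(\Omega^0).
\end{equation}
In particular \eqref{factors} is well defined. By \eqref{f0} and \eqref{decay}, the integral
\[
b^*(Q):=-a(\bu^*,\bv_Q^0)
\]
converges absolutely, and $|b^*(Q)|\le C\|Q\|$. Moreover,
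\begin{equation}\label{ident}
b^*(\pi_\alpha)=b^\alpha,\qquad\alpha=1,2,3.
\end{equation}
To see this, integrate $\sigma[\bu^*,p^*]:\nabla\bv^0_{\pi_\alpha}$ by parts over $\Omega^0\setminus\Omega_r^0$ and let $r\to0$. The sections $x_1=\pm r$ contribute $O(r)$. Indeed the stress is bounded, and $\int|\bv^0_{\pi_\alpha}|\dd x_2\le Cr$ there because $\pi_\alpha(0)=0$.

\begin{prop}\label{propb}
For $0\le\alpha\le3$ we have $|b(Q_\alpha)-b^*(Q_\alpha)|\le C\ve$. Consequently,
\begin{equation}\label{bvector}
\big(b(Q_\alpha)\big)_{\alpha=0}^3=\big(0,\ b^1-\tilde\kappa b^3,\ \sqrt\ve\,b^2,\ b^3\big)+O(\ve).
\end{equation}
\end{prop}

\begin{proof}
Let $Q=Q_\alpha$. Let $f$ be the stream function of $\bw_Q$, with $f=P_i$ in $D_i$ and $P_2(0)=0$. In $\Omega_R$ we have $|x|^2\le C\delta$. So Lemma \ref{lemA} and \eqref{Hder} give
\begin{equation}\label{wQ}
\|P_1\|+\|P_2\|+\big\||x|^2(|\bw_Q|+|\nabla\bw_Q|)\big\|_{L^2(D)}\le C,\qquad\|f\|_{H^2(D')}\le C\ve^{-1/4}.
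\end{equation}

\emph{Step 1. A change of variables.} Let $\theta_s$ be smooth, equal to $0$ in $B_s$ and to $1$ outside $B_{2s}$, with $|\nabla^j\theta_s|\le Cs^{-j}$. Put $r=\ve^{1/8}$ and
\[
\Phi(x)=x+\ve\,\theta_r(x)\big(\chi^0(x)-\tfrac12\eta(x)\big)(0,1).
\]
Then $|\Phi(x)-x|\le C\ve$, $|\Phi(x)|\simeq|x|$, and
\begin{equation}\label{Phi}
|\nabla\Phi-\mathbb I|+|\nabla^2\Phi|\le C\ve\min\{|x|^{-4},r^{-4}\}\le C\sqrt\ve.
\end{equation}
So $\Phi$ is a diffeomorphism of $D'$ which is the identity near $\partial D'$. On $D_i^0\setminus B_{2r}$ it is the translation that takes $D_i^0$ to $D_i$.

If a field $\bv$ on $D$ equals $\np\phi$ in $D'$, let $\mathcal T\bv=\np(\phi\circ\Phi^{-1})$ in $D'$ and $\mathcal T\bv=\bv$ outside $D'$. Let $\bar\bu$ equal $\np(\theta_{4r}F^*)$ in $D'$ and $\bu^*-\np P^*$ outside $D'$.

The map $\Phi^{-1}$ sends $D_i$ into $D_i^0\cup B_{4r}$, where $\theta_{4r}F^*=0$. Hence $\mathcal T\bar\bu+\np P^*\in\bg+\mathcal K$. Since $\bw_Q$ is orthogonal to $\mathcal K$ and $\np P^*$ has zero strain,
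\[
b(Q)=-a(\mathcal T\bar\bu,\bw_Q).
\]
Put $\bw'=\mathcal T^{-1}\bw_Q$. By the chain rule and \eqref{Phi},
\begin{equation}\label{transport}
|b(Q)+a(\bar\bu,\bw')|\le C\ve\int_{D'}|x|^{-4}(|\bar\bu|+|\nabla\bar\bu|)(|\bw'|+|\nabla\bw'|)\le C\ve.
\end{equation}
In the last step we used \eqref{wQ}, and that $|x|^{-6}(|\bar\bu|+|\nabla\bar\bu|)$ is bounded in $L^2(D')$ by \eqref{decay}.

\emph{Step 2. The limit problem.} On $D_i^0\setminus B_{2r}$ the stream function $f\circ\Phi$ of $\bw'$ equals a translate $P_i'$ of $P_i$. By \eqref{wQ}, $Q':=P_1'-P_2'$ satisfies $\|Q'-Q\|\le C\ve$. Define
\[
\bz=\np\Big(P_2'+\theta_{2r}\big(f\circ\Phi-f_{Q'}^0-P_2'\big)\Big)\quad\text{in }D',\qquad\bz=\bw'\quad\text{outside }D'.
\]
Then $\bz\in\mathcal K^0$. By \eqref{f0} and \eqref{wQ}, $\|\bz\|_{H^1(D)}$ is bounded by a fixed power of $1/\ve$. Outside $B_{4r}$ we have $\bw'=\bv_{Q'}^0+\bz$, and inside $B_{4r}$ we have $\bar\bu=0$. Finally, $e(\bar\bu)-e(\bu^*)$ is supported in $\overline{B_{8r}}$ and is bounded there by $Ce^{-c/|x|}$. Therefore
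\[
a(\bar\bu,\bw')=a(\bar\bu,\bv_{Q'}^0+\bz)=a(\bu^*,\bv_{Q'}^0+\bz)+O(\ve)=-b^*(Q')+O(\ve).
\]
Since $|b^*(Q')-b^*(Q)|\le C\ve$, the first assertion follows from \eqref{transport}. Then \eqref{bvector} follows from \eqref{ident} and $|b^*(1)|\le C$.
\end{proof}

\subsection{The Completion of the Proof of Theorem \ref{thm2}}
\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. The jump.} Write $P=\sum X_\alpha Q_\alpha$, and put
\[
X^*=\frac{\sqrt{\kappa\ve}}{\pi\mu}\Big(0,\ b^1-\tilde\kappa b^3,\ \tfrac23\kappa\sqrt\ve\,b^2,\ \kappa^2b^3\Big).
\]
Solving \eqref{system} by means of \eqref{Amatrix} and \eqref{bvector}, we obtain
\begin{equation}\label{X}
|X^*|\le C\sqrt\ve\,\mathcal B,\qquad|X-X^*|\le C\big(\rho\sqrt\ve\,\mathcal B+\ve^{3/2}\big).
\end{equation}
In particular $|X|\le C\sqrt\ve$.

\emph{Step 2. The gradient.} Let $F$ be the reduced stream function of $\bu$. In the channel with origin $(x_1,0)$, the number $M$ associated with $P$ is at most $C|X|/\delta\le C\sqrt\ve/\delta$. So \eqref{ch2} gives, on each vertical section of $\Omega_{2R}$,
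\begin{equation}\label{section}
|\partial_2^2(F-H_P)|+|\nabla\partial_1F|+\osc_{x_2}p\le C\big(\sqrt{\ve/\delta}+\delta\big)\le C.
\end{equation}
By \eqref{Fbound}, $\nabla\bu=\nabla\np F+O(1)$. Thus all entries of $\nabla\bu$ other than $\partial_2\bu^{(1)}$ are bounded. By \eqref{H22} and \eqref{approx},
\[
\partial_2\bu^{(1)}=\sum_\alpha X_\alpha^*\Big(\frac{\hat S_\alpha}{\delta_0}-\frac{12\hat J_\alpha}{\delta_0^2}k\Big)+O\Big(1+\frac{|X-X^*|+|X^*|\omega}{\delta}\Big).
\]
The term with $\alpha=2$ is $O(\ve^{3/2}|x_1|/\delta^2)=O(1)$. Now \eqref{omega} and \eqref{X} give \eqref{asyu}.

\emph{Step 3. The pressure.} Let $\Xi=\frac12+\frac32k-2k^3$, which is $H_Q$ for $Q=1$. For $\zeta\in C_c^\infty(-2R,2R)$, the Lipschitz field $\zeta(x_1)\np\Xi$ vanishes on $\partial\Omega_{2R}$ and has divergence $\zeta'\partial_2\Xi$. Testing $\mu\Delta\np F=\nabla p$ with it gives
\[
\int_{\Omega_{2R}}\zeta'\big(p\,\partial_2\Xi-\mu\nabla\partial_1F\cdot\nabla\Xi\big)=\mu\int_{\Omega_{2R}}\zeta\,\nabla^2F:\nabla^2\Xi.
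\]
So the function $\bar p(x_1):=\int_{g_2}^{g_1}(p\,\partial_2\Xi-\mu\nabla\partial_1F\cdot\nabla\Xi)\dd x_2$ satisfies
\[
\bar p\,'=-\mu\int_{g_2}^{g_1}\nabla^2F:\nabla^2\Xi\dd x_2=-\frac{12\mu J_P}{\delta^3}+O\Big(\frac{\sqrt\ve}\delta+1\Big).
\]
Here the integral of $\partial_2^2F\,\partial_2^2\Xi$ was computed exactly from \eqref{H22} and \eqref{orth}. The other terms were estimated by \eqref{section} and $|\nabla\partial_1\Xi|\le C\delta^{-3/2}$. The error term has bounded integral over $(-R,R)$.

Since $\int\partial_2\Xi\dd x_2=1$ and $\int|\nabla\Xi|\dd x_2\le C$, \eqref{section} also gives $|p-\bar p|\le C$. Together with \eqref{outside}, this yields
\[
p(x)=-12\mu\int_{-R}^{x_1}\frac{J_P}{\delta^3}+O(1)\qquad\text{in }\Omega_R.
\]
We replace $J_P/\delta^3$ by $(X_2^*\hat J_2+X_3^*\hat J_3)/\delta_0^3$. By \eqref{approx}, \eqref{omega} and \eqref{X}, the error is at most
\[
C\int_{-R}^R\frac{|X-X^*|+|X^*|\omega}{\delta^2}\le C\Big(1+\frac{\rho\mathcal B}\ve\Big).
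\]
Finally,
\[
-\frac{12\hat J_2}{\delta_0^3}=\Big(-\frac{3\sqrt\ve}{\kappa\delta_0^2}\Big)',\qquad-\frac{12\hat J_3}{\delta_0^3}=\Big(\frac{2x_1}{\kappa\delta_0^2}\Big)',
\]
and both primitives are bounded at $x_1=-R$. Inserting the values of $X_2^*$ and $X_3^*$ gives \eqref{asyp}. The bound outside $\Omega_R$ is \eqref{outside}.
\end{proof}

\subsection{The Completion of the Proof of Theorem \ref{thm3}}
\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Suppose that $\sum_{\alpha=1}^3c_\alpha b^\alpha[\bphi]=0$ for all admissible polynomial $\bphi$, and put $Q=\sum_{\alpha=1}^3c_\alpha\pi_\alpha$. We must show that $Q=0$.

We first construct a dual solution. Let $\mathcal K^0_c$ consist of the fields $\bz\in\mathcal K^0$ which are rigid in a neighborhood of the origin. In $D'$ such a field is a rigid motion plus $\np\phi$, where $\phi$ vanishes on both particles and near the origin, and $\|\nabla^2\phi\|_{L^2(D')}\le C\|\bz\|_{H^1(D)}$. Since $f_Q^0$ vanishes near $\partial D'$, integration by parts gives
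\[
a(\bv_Q^0,\bz)=\mu\int_{D'}\nabla^2f_Q^0:\nabla^2\phi=\mu\int_{D'}\Big(\partial_1^2f_Q^0\,(\partial_1^2\phi+2\partial_2^2\phi)+\partial_2^2f_Q^0\,\partial_2^2\phi\Big).
\]
Outside $\Omega_R^0$, $\nabla^2f_Q^0$ is bounded. In $\Omega_R^0$ we have $f_Q^0=H_Q$, and the last product has integral zero by \eqref{orth}. Since $Q(0)=0$, we have $|J_Q|\le C|x_1|$. With $|\partial_1^jk|\le C|x_1|^{-j}$, this gives $|\partial_1^2H_Q|\le C/|x_1|$. The latter function belongs to $L^2(\Omega_R^0)$, because the cusp has width $\simeq x_1^2$. Hence
\[
|a(\bv_Q^0,\bz)|\le C\|\bz\|_{H^1(D)},\qquad\bz\in\mathcal K_c^0.
\]
Apply the Riesz theorem in the closure of $\mathcal K_c^0$. It gives $\bz_Q\in\mathcal K^0$ such that $\bw^*:=\bv_Q^0+\bz_Q$ satisfies $a(\bw^*,\cdot)=0$ on $\mathcal K_c^0$. In particular $\bw^*$ solves the Stokes system in $\Omega^0$ with some pressure $q^*$, and $\bw^*=0$ on $\partial D$. By Lemma \ref{lemSch}, its stress is continuous up to $\partial D$.

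The field $\bu^*-\bg$ belongs to $\mathcal K^0$. Replacing $F^*$ by $\theta_sF^*$ in its stream function produces an element of $\mathcal K_c^0$. Letting $s\to0$ and using \eqref{f0} and \eqref{decay}, we get $a(\bw^*,\bu^*-\bg)=0$. Also $a(\bu^*,\bz_Q)=0$. So, by \eqref{ident},
\[
0=b^*(Q)=-a(\bu^*,\bw^*)=-a(\bg,\bw^*)=-\int_{\partial D}\bphi\cdot\sigma[\bw^*,q^*]\nu
\]
for every polynomial $\bphi$ with $\int_{\partial D}\bphi\cdot\nu=0$. Polynomials are dense in $C(\partial D)$, so $\sigma[\bw^*,q^*]\nu$ is a constant multiple of $\nu$. After a constant is added to $q^*$, it is zero.

The extension of $(\bw^*,q^*)$ by zero outside $D$ is then a weak solution of the Stokes system in the connected set $\mathbb R^2\setminus\overline{D_1^0\cup D_2^0}$. It is real analytic there and vanishes on an open set, so $\bw^*=0$ in $\Omega^0$. Thus the rigid motions of $\bw^*$ on both particles vanish. Their difference is $\sum c_\alpha\bpsi_\alpha$, so $Q=0$.

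(ii) The upper bound is Theorem \ref{thm1}. On $x_1=0$, \eqref{asyu} reads
\[
\sqrt\ve\,\partial_2\bu^{(1)}=\frac{\sqrt\kappa}{\pi\mu}\big(b^1-\tilde\kappa b^3+2\kappa b^3k\big)+o(1),\qquad|k|\le\tfrac12.
\]
The bracket vanishes identically only if $b^1=b^3=0$. In that case $\mathcal B\le C\sqrt\ve$, and Theorem \ref{thm2} shows that $\nabla\bu$ is bounded.

(iii) The limit follows from \eqref{asyp} and $\max_t|t|(1+t^2)^{-2}=\frac{3\sqrt3}{16}$. For small $c>0$ the segment $\{(\sqrt\ve\,t,0):|t|\le c\}$ lies in $\Omega_R$, where $p$ is smooth. By \eqref{asyp},
\[
\ve\,p(\sqrt\ve\,t,0)\longrightarrow\frac{2\kappa^{3/2}b^3}\pi\,\frac t{(1+\kappa t^2)^2}\qquad\text{uniformly for }|t|\le c.
\]
If $b^3\ne0$, the limit is not a polynomial, so one of its $m$-th finite differences in $[-c,c]$ is nonzero. By the mean value theorem, $|\partial_1^mp|\ge c_m\ve^{-1-m/2}$ at some point of the segment. Since $\partial_1^mp=\mu\partial_1^{m-1}\Delta\bu^{(1)}$, the bound for $\nabla^{m+1}\bu$ follows.

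(iv) Since $e(\bu)$ is trace free, $|\sigma[\bu,p]|^2=4\mu^2|e(\bu)|^2+2p^2$. By Theorem \ref{thm2}, $2e_{12}(\bu)=\partial_2\bu^{(1)}+O(1)$, and we may take $\rho=\sqrt\ve$. The case $b^3\ne0$ follows from (ii) and (iii).

Let $b^3=0$. Then \eqref{asyu} and \eqref{asyp} give $|\sigma[\bu,p]|\le C\ve^{-1/2}$. If $b^1\ne0$, \eqref{asyu} gives $|e_{12}(\bu)(0)|\ge c\ve^{-1/2}$. If $b^1=0$, then $\nabla\bu$ is bounded by (ii), and $\rho\mathcal B\le C\ve$. So \eqref{asyp} becomes
\[
p=-\frac{2\sqrt\kappa\,b^2}\pi\,\frac{\ve^{3/2}}{(\ve+\kappa x_1^2)^2}+O(1).
\]
This has size $\ve^{-1/2}$ at the origin if $b^2\ne0$, and it is bounded if $b^2=0$.
\end{proof}

\end{document}
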